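\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Monsky's Theorem on the sphere and in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monsky proved that a Euclidean square cannot be cut into an odd number of triangles of equal area. We extend his theorem to the sphere and the hyperbolic plane. If a square in the plane of curvature $\kappa$ is cut into an odd number $n$ of triangles of area $A$, we show that the reciprocal of $2\sin(\pi/4\pm\kappa A/8)$ is an algebraic integer, the sign depending on $n$ modulo $4$. For $\kappa=0$ this reciprocal is $1/\sqrt2$, and the statement is Monsky's. It follows that no square of algebraic area has an odd equidissection, in any of the three geometries. The curved squares that do have one form a countable dense set.

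The theorem comes from a relation with integer coefficients that holds for a dissection of a curved square into triangles of arbitrary areas. We also determine the possible sizes of equidissections of all but countably many curved regular polygons.
\end{abstract}

\keywords{Equidissection, area relation, hyperbolic plane, sphere, valuation}

\maketitle

\section{Introduction}

The arithmetic study of dissections rests on a result from 1970.

\begin{thm*}[Monsky \cite{monsky}]
If triangles of areas $a_1,\dots,a_n$ dissect the unit square, then $1/2\in\Z[a_1,\dots,a_n]$. In particular, if the areas are all equal then $n$ is even.
\end{thm*}

Here a \emph{dissection} is a decomposition into finitely many triangles with disjoint interiors, which need not meet edge to edge. It is an \emph{equidissection} if the triangles have equal areas, and it is \emph{odd} if their number is odd.

These words make equally good sense on the sphere and in the hyperbolic plane. A \emph{square} there is a convex geodesic quadrilateral with equal sides and equal angles. It is determined by its angle $\alpha\in[0,\pi)$, and its area $\sigma$ satisfies
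\begin{equation}\label{eq:GB}
\kappa\sigma=4\alpha-2\pi,
\end{equation}
where $\kappa\in\{-1,0,1\}$ is the curvature. (The value $\alpha=0$ gives the ideal square.) So the Euclidean square is one member of a one-parameter family, and one can ask Monsky's question about each of the others.

The following two examples, which are worked out in Section \ref{sec:odd}, show that the answer changes.

\begin{example}\label{ex:1}
A certain spherical square, with $\alpha\approx123.06^\circ$, can be cut into five triangles of equal area $A$. See Figure \ref{fig:intro} (left). The number $y=2\sin(\pi/4+A/8)$ satisfies
\begin{equation}\label{eq:quartic}
y^4+\sqrt2\,y^3-2y^2-2\sqrt2\,y-1=0.
\end{equation}
\end{example}

\begin{example}\label{ex:2}
A certain hyperbolic square, with $\alpha\approx43.72^\circ$, can be cut into seven triangles of equal area. See Figure \ref{fig:intro} (right). Their common area is the same number $A$ as before.
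\end{example}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.45]
\draw (0,0) rectangle (6,6);
\draw (0,0)--(3,6)--(6,0);
\draw (2,0)--(3,6)--(4,0);
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[scale=.45]
\draw (0,0) rectangle (6,6);
\draw (0,0)--(3,6)--(6,0);
\draw (2,0)--(3,6)--(4,0);
\draw (0,3)--(3,6)--(6,3);
\end{tikzpicture}
\caption{Odd equidissections of a spherical square (left) and a hyperbolic square (right), drawn schematically.}
\label{fig:intro}
\end{figure}

Equation \eqref{eq:quartic} shows that $1/y$ is an algebraic integer. Our main theorem is that this happens for every odd equidissection.

\begin{thm}[Curved Monsky]\label{thm:main}
Suppose a square in the plane of curvature $\kappa$ is dissected into an odd number $n$ of triangles, each of area $A$. Let $\eps=(-1)^{(n-1)/2}$. Then
$$\frac{1}{2\sin\left(\frac\pi4+\frac{\eps\kappa A}{8}\right)}$$
is an algebraic integer.
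\end{thm}

When $\kappa=0$ the displayed number is $1/\sqrt2$, so the theorem says that no such dissection exists. That case is Monsky's; the cases $\kappa=\pm1$ are proved here.

Theorem \ref{thm:main} has several concrete consequences (Corollaries \ref{cor:trans}--\ref{cor:cos}). A square whose area or side length is algebraic has no odd equidissection. In particular Monsky's conclusion holds for the square of area $1$ in all three geometries. For squares that tile the plane, primes other than $2$ appear. A face of the spherical cube cannot be cut into $3^j$ triangles of equal area, and the ideal square cannot be cut into $p^j$ of them for any odd prime $p$. In the other direction, the angles of the squares that have odd equidissections are dense in $[0,\pi)$ (Theorem \ref{thm:dense}).

As in the flat case, the statement about equal areas is derived from a relation that holds for arbitrary areas (Theorem \ref{thm:relation}). The method also applies to other polygons. Kasimatis \cite{kasimatis} proved that for $m\ge5$ a Euclidean regular $m$-gon has an equidissection into $n$ triangles exactly when $m$ divides $n$. We prove the same for every spherical or hyperbolic regular $m$-gon whose area $\sigma$ has $e^{i\sigma}$ transcendental (Theorem \ref{thm:regular}).

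Monsky's theorem has been carried to cubes \cite{mead}, to centrally symmetric polygons \cite{monsky2}, and, after work of Rudenko \cite{rudenko}, to all balanced polygons by Krachun \cite{krachun}. Our starting point is the work of Abrams and Pommersheim. They showed that Monsky's relation survives when the dissection is deformed \cite{AP}, and later sharpened it to a relation of integral dependence \cite{AP2}. Theorem \ref{thm:relation} says what becomes of such a relation when the geometry is deformed. All the results just cited are Euclidean, and we know of no earlier obstruction of this kind in curved geometry. Examples like the two above need only the intermediate value theorem, and may well have been noticed before.

The Euclidean proofs use the fact that area is a determinant, together with the freedom to change coordinates by an affine map. Neither is available to us. Instead, the area $A$ of a curved triangle enters through the number $e^{i\kappa A}-1$, which is a determinant divided by three factors that may be $p$-adically very small. In Part 1 we deal with these factors by attaching to each point a quadratic polynomial together with an ordering of its two roots. We color points using the first root only, and we measure distances between geodesics in place of areas. The use of ultranorms to color the plane is due to Monsky, building on Thomas \cite{thomas}; see \cite{HS} for a projective version. Counting with signs along the boundary is also familiar from the Euclidean theory \cite{monsky2,rudenko}.

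In Part 2 we apply this to squares and regular polygons. We do not prove a converse to Theorem \ref{thm:main}, and we close with some questions about this in Section \ref{sec:questions}.

\part{Coloring a curved plane}

From now on $\kappa=\pm1$. The goal of this part is Theorem \ref{thm:balance}, a condition on the sides of a polygon that is forced by the areas in any dissection of it.

\section{Area of a triangle}\label{sec:area}

Let $\D$ be the open unit disk in $\C$ with the metric $2|dz|/(1+\kappa|z|^2)$. This is an open hemisphere if $\kappa=1$ and the hyperbolic plane if $\kappa=-1$. In the hyperbolic case we also allow points of the unit circle as vertices. All our polygons lie in $\D$, apart from such ideal vertices.

A point at distance $d$ from $0$ has modulus $\tan(d/2)$ or $\tanh(d/2)$, respectively. The map $z\mapsto 2z/(1-\kappa|z|^2)$ is injective and takes geodesics to straight lines; it is the passage to the gnomonic or Klein model.

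We identify a polynomial $uX^2+vX+w$ with the vector $(u,v,w)\in\C^3$, so that determinants and cross products of such polynomials make sense. For polynomials of degree at most one we write
$$[uX+v,\;u'X+v']=uv'-vu'.$$

\begin{defn}
To a point $a$ we attach the polynomials
$$L_a=X-a,\qquad M_a=\kappa\bar aX+1,\qquad F_a=L_aM_a=(\kappa\bar a,\;1-\kappa|a|^2,\;-a).$$
For two points we write $\br ab=1+\kappa\bar ab=[L_b,M_a]$.
\end{defn}

If $a\ne b$ then $\br ab\neq0$. Up to a fixed invertible linear map, $F_a$ is a vector of homogeneous coordinates for $a$ in the gnomonic or Klein model. Hence for $a\ne b$ the vector $F_a\times F_b$ is nonzero, and up to a scalar it depends only on the geodesic through $a$ and $b$. We call it a \emph{line vector} of that geodesic.

\begin{lem}\label{lem:area}
Let $abc$ be a counterclockwise triangle of area $A$, and let $T=e^{i\kappa A}$. Then
\begin{equation}\label{eq:T}
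T=\frac{\br ab\br bc\br ca}{\br ba\br cb\br ac}
\end{equation}
and
\begin{equation}\label{eq:det}
\det(F_a,F_b,F_c)=(T-1)\,[L_a,M_b]\,[L_b,M_c]\,[L_c,M_a].
\end{equation}
\end{lem}

\begin{proof}
The classical formula for area in terms of two sides and the included angle says that the triangle $0ab$ has signed area $2\kappa\arg\br ab$. The signed area of $abc$ is the sum of those of $0ab$, $0bc$ and $0ca$. This gives \eqref{eq:T}, the case of ideal vertices following by continuity.

Let $N$ be the numerator in \eqref{eq:T}. The denominator is $\bar N=[L_a,M_b][L_b,M_c][L_c,M_a]$, so the right side of \eqref{eq:det} is $N-\bar N$. Multiplying out and summing over the cyclic permutations of $a,b,c$, we find
$$N-\bar N=\kappa\sum(\bar ca-c\bar a)-\kappa^2\sum|b|^2(\bar ca-c\bar a)=\sum(1-\kappa|b|^2)\,\kappa(\bar ca-c\bar a).$$
This is the expansion of the determinant along its middle column.
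\end{proof}

Identity \eqref{eq:det} is a form of the classical criterion for three pairs of points on a line to be in involution. We need two invariance properties of it. It remains true if any of the six polynomials $L,M$ is multiplied by a scalar, provided we keep $F=LM$. It also remains true after a substitution $X=x_0+\rho Z$ with $\rho\neq0$, since both sides are then multiplied by $\rho^3$.

\section{Colors and distances}\label{sec:colors}

\subsection{Definitions and theorem}

An \emph{ultranorm} on a field is a real-valued non-Archimedean absolute value $\|\cdot\|$. We allow it to be trivial on $\Q$. Every ultranorm on a subfield of $\C$ extends to $\C$. A complex number $y$ is an algebraic integer if and only if $\|y\|\le1$ for every ultranorm on $\C$. Similarly $y$ is integral over $\Z[1/m]$ if and only if $\|y\|\le1$ for every ultranorm with $\|m\|=1$.

For the rest of this section we fix an ultranorm on $\C$, and we write $\OO=\{y:\|y\|\le1\}$. No compatibility with complex conjugation is assumed. We also fix a \emph{chart}, meaning a substitution $X=x_0+\rho Z$ with $\rho\ne0$. All polynomials are now regarded as polynomials in $Z$, and brackets, determinants and cross products are computed from their coefficients in $Z$.

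The norm of a vector is the largest norm of an entry. An element of $GL_3(\OO)$ preserves norms of vectors and norms of cross products.

\begin{defn}
A point $a$ is \emph{red} if $\|(a-x_0)/\rho\|<1$, and \emph{blue} otherwise. We set $\chi(a)=1$ if $a$ is red and $\chi(a)=0$ if $a$ is blue.

The \emph{distance} between two geodesics with line vectors $\lambda,\lambda'$ is
$$\delta=\frac{\|\lambda\times\lambda'\|}{\|\lambda\|\,\|\lambda'\|}.$$
The distance between two segments is the distance between the geodesics containing them.
\end{defn}

For each $r\geq0$, the relation $\delta\le r$ is an equivalence relation on geodesics. To check transitivity, suppose that $\lambda'$ and $\lambda''$ are both within $r$ of $\lambda$. Scale all three to norm $1$ and use $GL_3(\OO)$ to arrange that $\lambda=(1,0,0)$. Then the last two entries of $\lambda'$ and of $\lambda''$ have norm at most $r$, and so $\|\lambda'\times\lambda''\|\le r$.

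\begin{thm}[Balance]\label{thm:balance}
Suppose the polygon with vertices $v_0,\dots,v_{m-1}$ is dissected into triangles of areas $A_1,\dots,A_n$. Let
$$r=\max_k\|e^{i\kappa A_k}-1\|.$$
Then for every geodesic $\gamma$,
$$\sum_{j\,:\,\delta(v_jv_{j+1},\,\gamma)\le r}\bigl(\chi(v_j)-\chi(v_{j+1})\bigr)=0,$$
where indices are taken mod $m$.
\end{thm}

In words, among the sides that are close to $\gamma$, as many run from red to blue as from blue to red.

\subsection{Proof of theorem}

The first lemma controls the brackets in \eqref{eq:det}.

\begin{lem}\label{lem:cross}
Let $a$ and $b$ have different colors. Rescale $L_a,M_a,L_b,M_b$ to have norm $1$, and rescale $F_a=L_aM_a$ and $F_b=L_bM_b$ accordingly. Then
$$\|F_a\times F_b\|=\max\bigl\{\|[L_a,M_b]\|,\ \|[L_b,M_a]\|\bigr\}.$$
\end{lem}

\begin{proof}
Say $a$ is red. Up to units of $\OO$ we have $L_a=Z-a'$ and $L_b=(Z-b')/b'$, where $\|a'\|<1\le\|b'\|$. Thus $\|[L_a,L_b]\|=1$. It follows that $L_a,L_b$ is an $\OO$-basis for the polynomials of degree at most one over $\OO$, and that $L_a^2,L_aL_b,L_b^2$ is an $\OO$-basis for those of degree at most two.

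Write $M_a=pL_a+qL_b$ and $M_b=p'L_a+q'L_b$, so that
$$\max\{\|p\|,\|q\|\}=\max\{\|p'\|,\|q'\|\}=1.$$
In our basis $F_a=(p,q,0)$ and $F_b=(0,p',q')$. Their cross product is $(qq',-pq',pp')$, which has norm $\max\{\|q'\|,\|p\|\}$. Finally $[L_a,M_b]=q'[L_a,L_b]$ and $[L_b,M_a]=p[L_b,L_a]$.
\end{proof}

The second lemma plays the role of Monsky's estimate for the area of a three-colored triangle.

\begin{lem}\label{lem:thin}
Let $abc$ be a counterclockwise triangle of area $A$, and suppose that the color of $a$ differs from the colors of both $b$ and $c$. Then
$$\delta(ab,ac)\le\|e^{i\kappa A}-1\|.$$
\end{lem}

\begin{proof}
Rescale all six polynomials $L,M$ to have norm $1$. We use the vector identity
\begin{equation}\label{eq:triple}
(F_a\times F_b)\times(F_a\times F_c)=\det(F_a,F_b,F_c)\,F_a.
\end{equation}
Together with \eqref{eq:det} it gives
$$\delta(ab,ac)=\|e^{i\kappa A}-1\|\cdot\|F_a\|\cdot\|[L_b,M_c]\|\cdot\frac{\|[L_a,M_b]\|}{\|F_a\times F_b\|}\cdot\frac{\|[L_c,M_a]\|}{\|F_a\times F_c\|}.$$
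The second and third factors are at most $1$ because all coefficients lie in $\OO$. The last two are at most $1$ by Lemma \ref{lem:cross}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balance}]
For distinct points $a,b$ put $w(a,b)=\chi(a)-\chi(b)$ if $\delta(ab,\gamma)\le r$, and $w(a,b)=0$ otherwise. Then $w(b,a)=-w(a,b)$, and $w(a,c)=w(a,b)+w(b,c)$ whenever $a,b,c$ lie on one geodesic.

We claim that $w$ sums to zero around each triangle of the dissection. This is clear if the three vertices have the same color. Otherwise label them $a,b,c$ counterclockwise, with $b$ and $c$ of one color and $a$ of the other. Then $w(b,c)=0$. By Lemma \ref{lem:thin} we have $\delta(ab,ac)\le r$, so either both of these sides are within $r$ of $\gamma$ or neither is. In both cases $w(a,b)+w(c,a)=0$.

Now add over all the triangles, after subdividing each side at the vertices of the dissection that lie on it. Every interior segment occurs once in each direction. What remains is the sum of $w$ around the polygon, which is therefore zero.
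\end{proof}

The proof uses only that the oriented boundaries of the triangles add up to the boundary of the polygon. So it applies equally to generalized dissections in the sense of \cite{AP} with vertices in $\D$, provided areas are taken with signs.

\part{Area relations}

We now choose charts suited to particular polygons, and read off from Theorem \ref{thm:balance} what the areas must satisfy.

\section{Monsky Theorems}\label{sec:squares}

Throughout this section we fix a square with angle $\alpha$ and area $\sigma$, and we write
$$\Theta=e^{i\alpha},\qquad W=1+\Theta+\Theta^2+\Theta^3=(\Theta+1)(\Theta^2+1).$$
Since $\alpha\in[0,\pi)$ and $\alpha\ne\pi/2$, we have $W\ne0$. By \eqref{eq:GB},
\begin{equation}\label{eq:Theta}
\Theta=ie^{i\kappa\sigma/4}.
\end{equation}

\subsection{Arbitrary areas}

\begin{prop}\label{prop:square}
Suppose the square is dissected into triangles of areas $A_1,\dots,A_n$. Fix an ultranorm on $\C$ and let $r=\max_k\|e^{i\kappa A_k}-1\|$. If $r<1$, then $\|\Theta\|=1$ and
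$$\|W\|\le r\cdot\max\bigl\{\|\Theta-1\|,\|\Theta-i\|\bigr\}\le r.$$
\end{prop}

\begin{proof}
Each $e^{i\kappa A_k}$ has norm $1$, and their product is $\Theta^4$. So $\|\Theta\|=1$. Put
$$g=\Theta-i,\qquad h=\Theta-1,\qquad \mu=\max\{\|g\|,\|h\|\}\le1.$$

We first set up a chart. Place the vertices at $v_j=i^jt$ with $t>0$, and let $s=-\kappa t^2$. The triangle $0v_0v_1$ has area $\sigma/4$, so \eqref{eq:T} and \eqref{eq:Theta} give $\Theta=i(1-is)/(1+is)$. Equivalently
$$s=\frac{ig}{\Theta+i},\qquad 1-s=\frac{(1-i)h}{\Theta+i}.$$
We use the chart
$$X=t\bigl(1+(i-1)Z\bigr).$$
In it $v_0,v_1,v_2,v_3$ have $Z$-coordinates $0,1,1+i,i$. Thus $v_0$ is red, while $v_1$ and $v_3$ are blue. The color of $v_2$ will not matter.

The rotation $X\mapsto iX$ becomes $Z\mapsto1+iZ$. This substitution acts on quadratic polynomials by an element of $GL_3(\OO)$. Since $F_{ia}(X)=iF_a(-iX)$, it follows that rotating the square preserves the distance $\delta$.

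Next we compute the distance between two adjacent sides. We have
$$F_{v_0}=t(i-1)\,Z\,\bigl(1-s+s(1-i)Z\bigr),$$
which is a nonzero multiple of $Z(h+igZ)$. Replacing $Z$ by $i-iZ$ or by $1+iZ$ gives a multiple of $F_{v_1}$ or of $F_{v_3}$. So, up to scalars,
\begin{align*}
F_{v_0}&=(ig,\ h,\ 0),\\
F_{v_1}&=(g,\ h-2g,\ g-h),\\
F_{v_3}&=\bigl(-ig,\ (i-1)\Theta-g,\ (1+i)\Theta\bigr).
\end{align*}
Consider the vectors
$$\lambda=\bigl(h,\ -ig,\ -ig(\Theta+1)\bigr),\qquad\lambda'=\bigl(h,\ -ig,\ -g(\Theta+1)/\Theta\bigr).$$
Substituting the definitions of $g$ and $h$ shows that $\lambda\cdot F_{v_0}=\lambda\cdot F_{v_1}=0$ and $\lambda'\cdot F_{v_0}=\lambda'\cdot F_{v_3}=0$. Hence $\lambda$ and $\lambda'$ are line vectors for the sides $v_0v_1$ and $v_3v_0$. Both have norm $\mu$, and
$$\lambda'-\lambda=(0,\ 0,\ iW/\Theta).$$
Therefore $\|\lambda\times\lambda'\|=\|\lambda\times(\lambda'-\lambda)\|=\mu\|W\|$. By rotation, any two adjacent sides of the square are at distance $\|W\|/\mu$.

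Suppose for contradiction that $\|W\|/\mu>r$, and apply Theorem \ref{thm:balance} with $\gamma$ the geodesic through $v_0$ and $v_1$. The side $v_0v_1$ contributes $1$. The sides $v_1v_2$ and $v_3v_0$ do not occur in the sum. The side $v_2v_3$ contributes $0$ or $1$, because $v_3$ is blue. So the sum is positive, a contradiction.
\end{proof}

As the ultranorm varies, these inequalities add up to a polynomial identity.

\begin{thm}[Curved area relation]\label{thm:relation}
Suppose the square is dissected into triangles of areas $A_1,\dots,A_n$, and let $T_k=e^{i\kappa A_k}$. Let $I$ be the ideal $(T_1-1,\dots,T_n-1)$ of the ring $R=\Z[\Theta,T_1,\dots,T_n]$. Then for some $d\geq1$ there is a relation
$$W^d+c_1W^{d-1}+\dots+c_d=0\qquad\mbox{with } c_j\in I^j.$$
\end{thm}

\begin{proof}
The assertion is that $W$ lies in the integral closure of $I$. As $R$ is a Noetherian domain, it is enough to show that $W\in IV$ for every discrete valuation ring $V$ between $R$ and its fraction field \cite[Section 6.8]{HuSw}. Such a ring gives an ultranorm that is at most $1$ on $R$, and we extend it to $\C$. We must show that $\|W\|\le r=\max_k\|T_k-1\|$. This is automatic if $r=1$, and it is Proposition \ref{prop:square} if $r<1$.
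\end{proof}

\begin{example}
If the square is cut along a diagonal, then $T_1=T_2=-\Theta^2$ and the relation is $W+(\Theta+1)(T_1-1)=0$.
\end{example}

It may help to see where Monsky's $1/2$ is hiding. For a very small square, $\Theta$ is close to $i$. To first order $W$ is $(1-i)\kappa\sigma/2$ and $T_k-1$ is $i\kappa A_k$. Formally, then, the first inequality in Proposition \ref{prop:square} turns into $\|\sigma/2\|\le\max_k\|A_k\|$, which is the Euclidean integrality statement of \cite{AP2}.

\subsection{Equal areas}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
$$x=\frac\pi4+\frac{\eps\kappa A}8,\qquad \theta=e^{2i\eps x}=i^\eps e^{i\kappa A/4}.$$
Since $\eps n\equiv1\pmod 4$ and $nA=\sigma$, equation \eqref{eq:Theta} gives
$$\theta^n=\Theta,\qquad\theta^4=e^{i\kappa A}.$$
We have $n\geq3$ and $\sigma\le2\pi$, so $0<x<\pi/2$ and $\theta\ne1$.

We claim that
\begin{equation}\label{eq:theta}
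1/(\theta-1)\ \mbox{ is an algebraic integer.}
\end{equation}
If not, there is an ultranorm with $\|\theta-1\|<1$. Because $n$ is odd, the quotient
$$\frac{\theta^n+1}{\theta+1}=1-\theta+\theta^2-\dots+\theta^{n-1}$$
is congruent to $1$ modulo the maximal ideal of $\OO$. So is $(\theta^{2n}+1)/(\theta^2+1)$. Hence $\|W\|=\|(\theta+1)(\theta^2+1)\|$, and
$$r=\|\theta^4-1\|=\|\theta-1\|\,\|W\|<\|W\|\le1.$$
This contradicts Proposition \ref{prop:square}, and \eqref{eq:theta} follows.

Finally, the product of $1/(\theta-1)$ with its complex conjugate is $1/(2\sin x)^2$. So $1/(2\sin x)$ is an algebraic integer.
\end{proof}

We record three consequences. The first covers all but countably many squares.

\begin{cor}\label{cor:trans}
If $e^{i\alpha}$ is transcendental, then the square has no odd equidissection. This applies whenever its area or its side length is an algebraic number.
\end{cor}

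\begin{proof}
By \eqref{eq:theta}, an odd equidissection forces $\theta$, and hence $\Theta=\theta^n$, to be algebraic. The Lindemann theorem says that $e^z$ is transcendental for every algebraic $z\ne0$. If $\sigma$ is algebraic, apply this to \eqref{eq:Theta}. If the side length $\ell$ is algebraic, apply it to the standard formula
\begin{equation}\label{eq:side}
\sqrt2\,\sin(\alpha/2)=
\begin{cases}
1/\cos(\ell/2)&\mbox{if }\kappa=1,\\
1/\cosh(\ell/2)&\mbox{if }\kappa=-1.
\end{cases}
\end{equation}
\end{proof}

The second concerns the squares that tile the plane with $k$ meeting at each vertex.

\begin{cor}\label{cor:tiles}
Let $n$ be odd. The square with angle $2\pi/k$, where $k\ge3$, has no equidissection into $n$ triangles if
$$\frac{kn}{\gcd(k-4,\,n)}$$
is a power of a prime. The ideal square has none if $n$ is a power of a prime.
\end{cor}

\begin{proof}
Write $\eps n=4j+1$. If $\alpha=2\pi/k$ then $\kappa A=2\pi(4-k)/kn$, and so
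$$\theta=\exp\left(2\pi i\,\frac{1+kj}{kn}\right).$$
The integer $1+kj$ is prime to $k$, and $4(1+kj)\equiv4-k\pmod n$. Thus $\theta$ is a root of unity of order $kn/\gcd(k-4,n)$. If $\alpha=0$ then $\theta=\exp(2\pi ij/n)$, which has order $n$. When the order is a power of a prime $p$, the algebraic integer $\theta-1$ has norm $\pm p$, contrary to \eqref{eq:theta}.
\end{proof}

For $k=3$ this rules out $n=3,9,27,\dots$ for a face of the spherical cube. For the flat value $k=4$ the displayed number is always $4$, in agreement with Monsky's theorem.

The third consequence shows that it is not enough for $e^{i\alpha}$ to be algebraic.

\begin{cor}\label{cor:cos}
Suppose $\cos\alpha=a/b$ in lowest terms, where $b>1$ is odd and squarefree. Then the square has no odd equidissection.
\end{cor}

\begin{proof}
The number $\Theta$ is a root of $bX^2-2aX+b$. For a prime $p$ dividing $b$, the Newton polygon of this polynomial has slopes $\pm1$. So $\Theta$ has valuation $1$ at some prime of $\Q(\Theta)$, and $X^n-\Theta$ is irreducible over $\Q(\Theta)$ by Eisenstein's criterion. If there were an equidissection with $n$ odd, then taking norms in \eqref{eq:theta} would show that $1/(\Theta-1)$ is an algebraic integer. But its norm to $\Q$ is $b/(2b-2a)$, which is not an integer because $b$ is odd.
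\end{proof}

\section{Odd equidissections}\label{sec:odd}

We now show that the exceptions allowed by Theorem \ref{thm:main} are plentiful. Note first that, by continuity, any triangle can be cut into any number of triangles of equal area using segments from one vertex.

\begin{thm}\label{thm:dense}
For each odd $n$, only finitely many squares have an equidissection into $n$ triangles. For each odd $n\ge5$ some spherical square has one. The angles of the squares that have an odd equidissection are dense in $[0,\pi)$.
\end{thm}

\begin{proof}
Fix $n$. Being a dissection is a semialgebraic condition on the vertices, as one sees in the gnomonic or Klein model. Areas lie in $(0,2\pi)$, so by \eqref{eq:T} equality of areas is a semialgebraic condition too. Hence the values of $t$ for which the square with vertices $i^jt$ has an equidissection into $n$ triangles form a semialgebraic set. For odd $n$ this set is countable by Corollary \ref{cor:trans}, and so it is finite.

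For the other two statements, join the midpoint of one side to the two opposite corners, as in Figure \ref{fig:intro}. This makes two congruent triangles, of area $E$ say, and a third of area $\sigma-2E$. If $E/\sigma=j/n$, we can cut these into $j$, $j$ and $n-2j$ triangles of area $\sigma/n$.

Each of the congruent triangles has sides $\ell$ and $\ell/2$ with included angle $\alpha$. The formula for area in terms of these data gives
\begin{equation}\label{eq:E}
\tan\frac{\kappa E}2=\frac{\tau\sin\alpha}{1+\tau\cos\alpha},
\end{equation}
where $\tau=\tan(\ell/2)\tan(\ell/4)$ if $\kappa=1$ and $\tau=-\tanh(\ell/2)\tanh(\ell/4)$ if $\kappa=-1$. In both cases \eqref{eq:side} gives $\tau=\sqrt2\sin(\alpha/2)-1$. So $E/\sigma$ is a real analytic function of $\alpha$ on each of the intervals $(0,\pi/2)$ and $(\pi/2,\pi)$. From \eqref{eq:E} and \eqref{eq:GB}, its limits at $\alpha=0$, $\pi/2$ and $\pi$ are
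$$\frac{\arctan\sqrt2}{\pi}=0.304\ldots,\qquad\frac14,\qquad\mbox{and}\qquad0.$$

It follows that $E/\sigma=1/n$ for some spherical square whenever $n\ge5$. It also follows that $E/\sigma$ is not constant on any subinterval. So on every subinterval it takes a rational value with odd denominator.
\end{proof}

\begin{example}[cf.~Examples \ref{ex:1}, \ref{ex:2}]
The proof gives a spherical square with $E/\sigma=1/5$ and a hyperbolic square with $E/\sigma=2/7$. To identify them, rewrite \eqref{eq:E} as $\sin(\kappa E/2)=\tau\sin(\alpha-\kappa E/2)$. Adding $\sin(\alpha-\kappa E/2)$ to both sides and dividing by $\sqrt2\sin(\alpha/2)$ gives
$$\sqrt2\cos\frac{\alpha-\kappa E}2=\sin\left(\alpha-\frac{\kappa E}2\right).$$
In the spherical case $\kappa E=A$ and $\alpha=\pi/2+5A/4$. In the hyperbolic case $\kappa E=-2A$ and $\alpha=\pi/2-7A/4$. In both cases $\eps\kappa=1$, and with $x=\pi/4+A/8$ the equation becomes
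$$\sqrt2\cos x+\sin6x=0.$$
In terms of $y=2\sin x$ this says $y^5-4y^3+3y+\sqrt2=0$. Removing the factor $y-\sqrt2$, which corresponds to $A=0$, leaves \eqref{eq:quartic}. That equation has one root greater than $\sqrt2$, namely $y\approx1.4934$. So $A\approx0.4616$ in both examples.
\end{example}

\section{Regular polygons}\label{sec:regular}

A regular $m$-gon splits into $m$ congruent triangles at its center, so it has an equidissection into $n$ triangles whenever $m$ divides $n$. We show that for $m\ge5$ there are usually no others. Write $\omega=e^{2\pi i/m}$.

\begin{prop}\label{prop:regular}
Suppose a regular $m$-gon is dissected into $n$ triangles of area $A$, and let $\eta=e^{i\kappa A/m}$. Let $\zeta$ be an $m$-th root of unity such that $\zeta^n\notin\{1,\omega,\omega^2\}$. Then $1/(\eta-\zeta)$ is integral over $\Z[1/m]$.
\end{prop}

\begin{proof}
Since $0<A<2\pi$, we have $\eta\ne\zeta$. If the conclusion fails, there is an ultranorm with $\|m\|=1$ and $\|\eta-\zeta\|<1$. Because $\|m\|=1$, the difference of two distinct $m$-th roots of unity is a unit of $\OO$. In particular $1+\omega=(1-\omega^2)/(1-\omega)$ is a unit. Also $r=\|\eta^m-1\|<1$.

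Place the vertices at $v_j=\omega^jt$ and let $s=-\kappa t^2$. The triangle $0v_0v_1$ has area $nA/m$, so \eqref{eq:T} gives $\eta^n=(1-s\omega)/(1-s\omega^{-1})$. Hence
$$s=\frac{\omega(1-\eta^n)}{\omega^2-\eta^n},\qquad1+s=\frac{(1+\omega)(\omega-\eta^n)}{\omega^2-\eta^n}.$$
As $\|\eta^n-\zeta^n\|<1$, the hypothesis on $\zeta$ shows that $s$ and $1+s$ are units.

Use the chart $X=t(1+Z)$. The vertex $v_j$ has $Z$-coordinate $\omega^j-1$, so $v_0$ is the only red vertex. The powers of $Y=1+Z$ form an $\OO$-basis, and in the basis $Y^2,Y,1$ we have
$$F_{v_j}/t=(-s\omega^{-j},\ 1+s,\ -\omega^j).$$
These vectors have norm $1$. The determinant of those with $j=-1,0,1$ is $\pm s(1+s)$ times the Vandermonde determinant of $\omega^{-1},1,\omega$, so it is a unit. By \eqref{eq:triple}, the two sides at $v_0$ are at distance $1>r$.

Now apply Theorem \ref{thm:balance} with $\gamma$ the geodesic through $v_0$ and $v_1$. The side $v_0v_1$ contributes $1$, the side $v_{m-1}v_0$ does not occur, and every other side has two blue ends. This is a contradiction.
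\end{proof}

\begin{thm}\label{thm:regular}
Let $m\ge5$, and consider a spherical or hyperbolic regular $m$-gon of area $\sigma$. Suppose $e^{i\sigma}$ is transcendental, as is the case if $\sigma$ is algebraic. Then the polygon has an equidissection into $n$ triangles if and only if $m$ divides $n$.
\end{thm}

\begin{proof}
Suppose there is an equidissection into $n$ triangles and that $d=\gcd(m,n)$ is less than $m$. Then $d\le m/2$, so $2<m-d<m$. The $n$-th powers of the $m$-th roots of unity are the powers of $\omega^d$. Thus we can choose $\zeta$ with $\zeta^n=\omega^{m-d}\notin\{1,\omega,\omega^2\}$. By Proposition \ref{prop:regular} the number $\eta$ is algebraic. So $e^{i\kappa\sigma}=\eta^{mn}$ is algebraic, contrary to hypothesis.
\end{proof}

\section{Equidissections that remain}\label{sec:questions}

For a square with $e^{i\alpha}$ transcendental, the possible numbers of triangles are exactly the even numbers, just as in the flat case. For the remaining squares, Theorem \ref{thm:main} gives a necessary condition, and we do not know whether it is the only one.

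\begin{question}
Suppose a square of area $\sigma$ satisfies the conclusion of Theorem \ref{thm:main} with $A=\sigma/n$, for some odd $n$. Must it have an odd equidissection, possibly with more than $n$ triangles?
\end{question}

The squares of Corollary \ref{cor:tiles} are natural test cases. If the order of the root of unity $\theta$ has two distinct prime factors, then $\theta-1$ is a unit and our obstruction vanishes.

\begin{question}
Can a face of the spherical cube be cut into an odd number of triangles of equal area? Can the ideal square be cut into fifteen?
\end{question}

\end{document}
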